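\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Comparing the absolute gradings on embedded contact homology and
Seiberg-Witten Floer cohomology by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\op}{\operatorname}
\newcommand{\SF}{\op{sf}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
Cristofaro-Gardiner proved that Taubes' isomorphism from embedded contact
homology to Seiberg-Witten Floer cohomology respects the absolute gradings by
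homotopy classes of oriented two-plane fields. We give a proof that involves no
symplectic cobordisms and no holomorphic curves. The Seiberg-Witten grading of
a generator is determined by a spectral flow, and by excision this depends only
on a neighborhood of the Reeb orbits. That neighborhood embeds in the
three-sphere, where every generator is homologous to the empty set and the
relative grading settles the question.
\end{abstract}

\section{Introduction}

Let $\lambda$ be a nondegenerate contact form on a closed connected oriented
$3$-manifold $Y$, with contact structure $\xi=\op{Ker}(\lambda)$ and Reeb vector
field $R$. For each $\Gamma\in H_1(Y)$, the {\em embedded contact homology}
$ECH(Y,\lambda,\Gamma)$ is computed from a chain complex over $\Z/2$ whose
generators are collections of closed orbits of $R$ with total class $\Gamma$.
Taubes \cite{t1,t2,t3,t4} constructed an isomorphism of relatively graded
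modules
\[
\mathcal{T}: ECH_*(Y,\lambda,\Gamma)\longrightarrow
\widehat{HM}^{-*}(Y,\mathfrak{s}_\xi+\op{PD}(\Gamma)),
\]
whose target is the {\em Seiberg-Witten Floer cohomology} of \cite{km}.

On each side, the relative grading lifts to a grading by homotopy classes of
oriented $2$-plane fields \cite{h,km}. Sum over $\Gamma$, and write
$ECH_j(Y,\lambda)$ and $\widehat{HM}^j(Y)$ for the summands belonging to the
homotopy class $j$. The following was conjectured by Hutchings \cite{h} and
proved by Cristofaro-Gardiner \cite{cg}.

\begin{theorem}
\label{thm:main}
For every $j$, the map $\mathcal{T}$ carries $ECH_j(Y,\lambda)$ isomorphically
onto $\widehat{HM}^j(Y)$.
\end{theorem}

When $\Gamma=0$ one can compare any generator with the empty set, so the
difficulty lies in the other classes. The proof in \cite{cg} kills $\Gamma$ by
Legendrian surgery and attaches a concave filling provided by \cite{eh}. It
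then equates the Seiberg-Witten and ECH indices on the resulting cobordism, by
extending to cobordisms the four-dimensional index computation of
\cite[\S\S2.b--c]{t3}, and ends with the calculation of a relative Euler class.

We replace these steps by moving a neighborhood of the orbits into $S^3$, where
there are no other classes. The main tool is one elementary inequality,
Lemma~\ref{lem:coercive}. It expresses the Seiberg-Witten grading as a spectral
flow, and it shows that the move does not change this spectral flow. We never
need the definitions of the writhe or the Conley-Zehnder index. From Taubes'
work we use only properties of the generators in the setting where he proved
them, listed in \S\ref{sec:generators}. In particular, the compatibility of
$\mathcal{T}$ with relative gradings is quoted rather than extended, and is
applied only to $S^3$. The argument yields an identity of integers,
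Theorem~\ref{thm:sf}, even when the grading is cyclic. We do not reprove the
index formula for cobordisms in \cite{cg}.

The individual techniques are known. Inequalities like
Lemma~\ref{lem:coercive} are used by Taubes \cite[\S5]{tw} to treat the
solution corresponding to the empty set, and are instances of the concentration
principle described in \cite{m}. Lemma~\ref{lem:grading} is close to the index
calculation of Kronheimer and Mrowka in \cite{kmc} and to Wang's normalization
axiom for the grading \cite[\S18]{w}. Step~1 in the proof of
Theorem~\ref{thm:sf} is a standard form of excision, compare \cite[\S7.1]{dk}.

\section{Embedded contact homology}

We recall only the generators and their grading, as the differential plays no
part.

\subsection{Generators}

An {\em orbit set} $\alpha=\{(\alpha_i,m_i)\}$ consists of finitely many
distinct embedded Reeb orbits with positive integer multiplicities. It is a
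{\em generator} if every hyperbolic $\alpha_i$ has $m_i=1$. We also regard
$\alpha$ as the current $\sum_i m_i\alpha_i$, with homology class $[\alpha]$
and {\em action} $\cA(\alpha)=\int_\alpha\lambda$.

\subsection{The absolute grading on ECH}
\label{sec:echgrading}

The integers act on homotopy classes of oriented $2$-plane fields, with the
sign convention of \cite[\S3.1]{h}. On $S^3$ this action is free.

Trivialize $\xi$ along the $\alpha_i$, and call the trivialization $\tau$. Pick
a braid $\zeta_i$ with $m_i$ strands close to each $\alpha_i$, and let $\cL$ be
the transverse link $\bigcup_i\zeta_i$, framed by $\tau$. The framing
identifies a thin tube around each component of $\cL$ with $S^1\times D^2$, and
identifies $TY=\R R\oplus\xi$ over the tube with $\R\oplus\C$. Let
$(\varrho,\theta)$ be polar coordinates on $D^2$. Fix a nondecreasing function
$h(\varrho)$ which equals $\pi\varrho/2$ for $\varrho\le 2/3$ and equals
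$\pi/2$ near $\varrho=1$. Let $P_\tau(\cL)$ be the class of the plane field
whose positive normal is $R$ outside the tubes and
\begin{equation}
\label{eqn:normal}
(-\cos 2h,\; e^{-i\theta}\sin 2h)
\end{equation}
inside them. (This is essentially the representative used in
\cite[\S5.3]{cg}.) Hutchings' grading \cite[\S3]{h} is
\begin{equation}
\label{eqn:iech}
I_{ECH}(\alpha)=P_\tau(\cL)+n_\tau(\alpha,\cL),\qquad
n_\tau(\alpha,\cL)=\sum_i\Big(\sum_{l=1}^{m_i}\op{CZ}_\tau(\alpha_i^l)
-w_\tau(\zeta_i)\Big),
\end{equation}
where $\op{CZ}$ is the Conley-Zehnder index and $w$ is the writhe. It is
independent of the choices and refines the relative grading
\cite[Thm.~3.1]{h}. Note that $I_{ECH}(\emptyset)=[\xi]$. All we need to know
about the integer $n_\tau(\alpha,\cL)$ is that it is determined by the data in
a neighborhood of the orbits containing $\cL$.

\section{Seiberg-Witten Floer cohomology}

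Our reference for this section is \cite{km}. Throughout, $\|\cdot\|$ is the
$L^2$ norm and $\|\cdot\|_K$ is the $L^2$ norm over a subset $K$.

\subsection{The equations and their linearization}

Fix a metric on $Y$ and a spin$^c$ structure $(\Sp,\rho)$, with
$\rho(e_1)\rho(e_2)\rho(e_3)=1$ on oriented orthonormal frames. A
{\em configuration} $\fc=(A,\Psi)$ consists of a spin$^c$ connection and a
section of $\Sp$. Put $q(\Psi)=\frac12\langle\rho(\cdot)\Psi,\Psi\rangle$. The
Seiberg-Witten equations, perturbed by a coexact $1$-form $\eta$, say that
\[
\cF(\fc):=\big(\tfrac12{*F_{\det A}}-q(\Psi)-i\eta,\; D_A\Psi\big)
\]
vanishes. An imaginary function $f$ generates the infinitesimal gauge
transformation $G_\fc f=(-df,f\Psi)$. The adjoint of $G_\fc$ is
$G_\fc^*(a,\phi)=-d^*a+i\op{Re}\langle i\Psi,\phi\rangle$, and
\begin{equation}
\label{eqn:bianchi}
G_\fc^*\cF(\fc)=0\quad\text{for every configuration }\fc.
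\end{equation}

The {\em extended Hessian} of an arbitrary configuration $\fc$ is the
self-adjoint elliptic operator on sections $u=(a,\phi,f)$ of
$iT^*Y\oplus\Sp\oplus i\R$ given by
\[
H_\fc u=\big(d\cF_\fc(a,\phi)+G_\fc f,\; G_\fc^*(a,\phi)\big).
\]
Explicitly, $H_\fc=\cD_A+M_\Psi$, where $M_\Psi=m_\Psi+m_\Psi^*$ and
\[
\cD_Au=(*da-df,\;D_A\phi,\;-d^*a),\qquad
m_\Psi u=(0,\;\rho(a)\Psi+f\Psi,\;0).
\]
Thus $H_\fc-H_{\fc'}$ is a bundle endomorphism, bounded pointwise by a
universal multiple of $|\fc-\fc'|$. A solution with $\Psi\not\equiv0$ is
{\em irreducible}, and it is then {\em nondegenerate} when $H_\fc$ is
invertible.

If $\fc_0,\fc_1$ are configurations on the same bundle with invertible extended
Hessians, let $\SF(\fc_0,\fc_1)\in\Z$ be the spectral flow of $H$ along a path
from $\fc_0$ to $\fc_1$. Configurations form an affine space, so the choice of
path does not matter.

\subsection{The absolute grading of a solution}

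A unit spinor $\varphi$ determines the plane field whose positive normal is
dual to $-i\langle\rho(\cdot)\varphi,\varphi\rangle$. Write $[\varphi]$ for its
homotopy class.

Let $\fc$ be a nondegenerate irreducible solution. Choose a compact connected
spin$^c$ $4$-manifold $X$ with boundary $(Y,\Sp)$, and form $\overline X$ by
attaching $[0,\infty)\times Y$. A configuration on $\overline X$ has a
linearized Seiberg-Witten operator with gauge fixing, which takes the form
$\partial_s+H$ on the end. Let $gr(X,\fc)$ be the index of this operator for a
configuration asymptotic to $\fc$. The grading of \cite[\S28]{km} is
\begin{equation}
\label{eqn:isw}
I_{SW}(\fc)=[\varphi]+gr(X,\fc)-e(X,\varphi).
\end{equation}
Here $\varphi$ is any unit section of $\Sp=S^+|_Y$, and $e(X,\varphi)$ is the
Euler number of $S^+$ relative to $\varphi$. The result is independent of $X$
and $\varphi$. We have written it using the $\Z$-action of
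\S\ref{sec:echgrading}, which is opposite to that of \cite{km}. With this
action $I_{SW}$ refines the relative grading of $\widehat{HM}^{-*}$, as in
\cite[\S3.4]{cg}.

\section{Taubes' isomorphism}

\subsection{Taubes' equations}

Let $J$ be a complex structure on $\xi$ compatible with $d\lambda$, and give
$Y$ the metric $\lambda^2+\frac12d\lambda(\cdot,J\cdot)$. Every spinor bundle
splits as $\Sp=E\oplus(E\otimes\xi)$, where $\rho(R)=\op{diag}(i,-i)$, and we
write $\Psi=(\Psi_0,\Psi_1)$ accordingly. When $E$ is trivial there is a unique
spin$^c$ connection whose Dirac operator annihilates $(1,0)$. Tensoring with it
identifies connections on any $E$ with spin$^c$ connections on $\Sp$, and from
now on $A$ denotes a connection on $E$. Taubes chooses $\eta$ so that
\begin{equation}
\label{eqn:taubes}
\cF(A,\Psi)=\big({*F_A}-q(\Psi)+ir\lambda-i\nu,\;D_A\Psi\big),
\qquad \nu=*d\mu+\bar\omega.
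\end{equation}
Here $r$ is a large parameter, $\bar\omega$ is a harmonic $1$-form determined
by $c_1(\xi)$, and $\mu$ is a fixed smooth coexact $1$-form.\footnote{It is
customary to take $\mu$ in the unit ball of an auxiliary Banach space of smooth
forms whose norm controls each $C^k$ norm. This does not restrict a single
$\mu$, since one may adjoin it to the space and rescale the norm. Doing so only
affects the constants and how large $r$ must be.} Over an open set, these
equations depend only on the restrictions of $\lambda$, $J$ and $\nu$. The
{\em energy} of a configuration is $i\int_Y\lambda\wedge F_A$.

We set
\[
t=\sqrt{2r},
\]
so that Taubes' rescaled spinor is $\Psi/t$. Constants $C$ are independent of
$r$. An $r$-dependent section is {\em $o(t)$ on $W$} if its supremum norm over
$W$, divided by $t$, tends to zero as $r\to\infty$.

\subsection{The generators}
\label{sec:generators}

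We call $(\lambda,J)$ {\em $L$-flat} if no orbit set has action $L$, and every
Reeb orbit of action less than $L$ is nondegenerate and has a neighborhood on
which $(\lambda,J)$ takes the normal form of \cite[Eq.~(4.1)]{t1}. The normal
form can be achieved one orbit at a time, by a small deformation supported in
an arbitrarily small neighborhood of that orbit. During the deformation the
orbits of action less than $L$ and their actions are unchanged, and these
orbits stay nondegenerate. See \cite[Prop.~2.5 and Appendix]{t1} and
\cite[\S3.1]{ht}.

Suppose that $(\lambda,J)$ is $L$-flat and $r$ is large. To each generator
$\alpha$ with $\cA(\alpha)<L$, Taubes assigns an irreducible solution
$\fc_\alpha=(A,\Psi)$ with $c_1(E)=\op{PD}[\alpha]$. We use the following
properties.

\begin{description}
\item[(T1)] The assignment is a bijection onto the gauge equivalence classes of
solutions with energy less than $2\pi L$. It respects relative gradings: if
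$[\alpha]=[\beta]$, then
\[
I_{SW}(\fc_\alpha)-I_{SW}(\fc_\beta)=I_{ECH}(\alpha)-I_{ECH}(\beta).
\]
\item[(T2)] We have $|\Psi|\le Ct$. The algebraic number of zeros of $\Psi_0$
on a fixed small disk transverse to $\alpha_i$ is $m_i$. As $r\to\infty$, the
form $\frac{i}{2\pi}F_A$ converges to $\alpha$ as a current, and
\[
t^{-1}|\Psi_0|\to1,\qquad t^{-1}|\Psi_1|\to0,\qquad
t^{-2}|\nabla_A\Psi_0|\to0
\]
uniformly on compact sets disjoint from the $\alpha_i$.
\item[(T3)] The operator $H_{\fc_\alpha}$ is invertible, and for some
$k\ge0$ independent of $r$ we have $\|u\|\le Ct^k\|H_{\fc_\alpha}u\|$ for all
$u$.
\end{description}

For (T1) see \cite[Thm.~4.2]{t1} and \cite[Prop.~3.1]{ht}. Property (T2) comes
from the construction in \cite[\S3]{t2} and the a priori estimates in
\cite[\S6]{tw} and \cite[\S2]{t4}. Property (T3) is the nondegeneracy estimate
of \cite[\S2.a]{t3}. Genericity of $J$ and $\mu$ is needed to define the
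differentials, but not for these statements.

\begin{remark}
Nondegeneracy is usually quoted as invertibility alone, whereas we use the
bound that Taubes' proof provides. Orthogonally to the deformations of the
vortices from which $\fc_\alpha$ is built, $H_{\fc_\alpha}$ is bounded below by
a multiple of $t$. Once this part is eliminated, what remains is a small
perturbation of an invertible, $r$-independent differential operator on the
orbits; see \cite[\S\S2--3]{t2} and \cite[\S2.a]{t3}. This gives (T3) with
$k=0$, although any $k$ will do for us. The estimate is three-dimensional and
carries no information about gradings.
\end{remark}

The map $\mathcal{T}$ is obtained as follows \cite[\S3]{ht}. Restrict to the
subcomplex of action less than $L$, deform $(\lambda,J)$ to be $L$-flat, send
$\alpha$ to $\fc_\alpha$ in the Seiberg-Witten cochain complex, pass to
homology, and take the direct limit over $L$.

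\section{Proof of theorems}

\subsection{Nowhere vanishing spinors}

In this subsection we fix a connection $B$ and a unit spinor $\varphi$, both
independent of $t$, and study the configuration $\fb=(B,t\varphi)$. It need not
solve any equation.

\begin{lemma}
\label{lem:coercive}
If $t$ is large, then for all $u$,
\[
\|H_\fb u\|^2\ge\|\cD_Bu\|^2+\tfrac14t^2\|u\|^2.
\]
\end{lemma}

\begin{proof}
The spinors $i\varphi,i\rho(e_1)\varphi,i\rho(e_2)\varphi,i\rho(e_3)\varphi$
form a real orthonormal frame of $\Sp$, so $|M_\varphi u|=|u|$. The symbol of
$\cD_B$ at a covector $v$ is
\[
\sigma(v)(a,\phi,f)=\big({*(v\wedge a)}-fv,\;\rho(v)\phi,\;v\cdot a\big).
\]
The Clifford relation $\rho(v)\rho(a)=-v\cdot a-\rho(*(v\wedge a))$ shows that
$\sigma(v)$ anticommutes with $m_\varphi$. Being skew-adjoint, it also
anticommutes with $m_\varphi^*$. Hence $\cD_BM_\varphi+M_\varphi\cD_B$ has
order zero, and
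\[
\|(\cD_B+tM_\varphi)u\|^2\ge\|\cD_Bu\|^2+(t^2-Ct)\|u\|^2.\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:grading}
If $t$ is large, then every nondegenerate irreducible solution $\fc$ on the
same bundle as $\fb$ satisfies $I_{SW}(\fc)=[\varphi]+\SF(\fb,\fc)$.
\end{lemma}

\begin{proof}
On a closed spin$^c$ $4$-manifold $Z$, the Euler number of $S^+$ is
$\frac14(c_1^2-2\chi(Z)-3\op{sign}(Z))$, see \cite[Lem.~28.2.3]{km}. So taking
the connected sum of $X$ with the spin manifold $S^1\times S^3$ or
$S^2\times S^2$ changes $e(X,\varphi)$ by $+1$ or $-1$ respectively. We may
therefore assume that $e(X,\varphi)=0$. Then $\varphi$ extends to a unit
section $\Phi$ of $S^+$ over $\overline X$. Extend $B$ too, with both
extensions translation invariant on the end.

The linearized operator at $(B,t\Phi)$ is $\cD+tM$, with $\cD$ and $M$
independent of $t$. At any point, an oriented orthonormal frame identifies $M$
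and the symbol of $\cD$ with their counterparts on a cylinder. These are an
isometry of the form $M_\varphi$, and $v_0+\sigma(v)$. The symbol of $\cD^*$ is
then $-v_0+\sigma(v)$. By the anticommutation above, $\cD^*M+M^*\cD$ and
$\cD M^*+M\cD^*$ have order zero, and they are bounded because they are
translation invariant on the end. As in Lemma~\ref{lem:coercive}, both $\cD+tM$
and its adjoint are bounded below for large $t$, so the index is zero.

Inserting a path from $\fb$ to $\fc$ along the end adds its spectral flow to
the index. Thus $gr(X,\fc)=\SF(\fb,\fc)$, and \eqref{eqn:isw} gives the claim.
\end{proof}

The same inequality gives decay estimates on any region where a configuration
is close to $\fb$.

\begin{lemma}
\label{lem:decay}
Let $K\subset W\subset Y$ with $K$ compact and $W$ open, and let $l\ge0$. Let
$\fc=(A,\Psi)$ be an $r$-dependent configuration on $W$ with $\fc-\fb=o(t)$.
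The following hold for large $r$.
\begin{description}
\item[(a)] For all $u$, we have
$t\|u\|_K\le C(\|H_\fc u\|_W+t^{-l}\|u\|_W)$.
\item[(b)] Let $\fc'=(A',\Psi')$ be another such configuration. Suppose that
$\cF(\fc)=\cF(\fc')=0$ on $W$, and that $\langle\Psi,\varphi\rangle$ and
$\langle\Psi',\varphi\rangle$ are real there. Then
$\|\fc-\fc'\|_K\le Ct^{-l}$.
\end{description}
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function equal to $1$ on $K$, with compact support
$K'\subset W$.

(a) By Lemma~\ref{lem:coercive},
\[
\tfrac12t\|\chi u\|\le\|H_\fb(\chi u)\|
\le\|H_\fc u\|_W+C\|u\|_{K'}+o(t)\|\chi u\|.
\]
Absorbing the last term gives
$\|u\|_K\le Ct^{-1}(\|H_\fc u\|_W+\|u\|_{K'})$. Apply this again with $K'$ in
place of $K$, and so on. Each repetition gains a factor $t^{-1}$ in the last
term.

(b) Put $v=\fc-\fc'=(a,\phi)$. The reality assumption gives
$G_\fb^*(\chi v)=-d^*(\chi a)$, so $H_\fb(\chi v,0)$ and $\cD_B(\chi v,0)$ have
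the same last component. Cancelling it in Lemma~\ref{lem:coercive} leaves
\[
\tfrac12t\|\chi v\|\le\|d\cF_\fb(\chi v)\|.
\]
Since $\cF$ is quadratic, $d\cF_{(\fc+\fc')/2}(v)=\cF(\fc)-\cF(\fc')=0$. The
right side is therefore at most $C\|v\|_{K'}+o(t)\|\chi v\|$, whence
$\|v\|_K\le Ct^{-1}\|v\|_{K'}$. Iterate as before, and use $\|v\|_W\le Ct$.
\end{proof}

Property (T2) puts us in this situation away from the orbits. Indeed, on a
compact set disjoint from $\alpha$, trivialize $E$ so that $\Psi_0$ is real and
positive. We call this the {\em real gauge}. In it, $A$ is an imaginary
$1$-form with $|A|\le|\nabla_A\Psi_0|/\Psi_0$, so that
\begin{equation}
\label{eqn:real}
\fc_\alpha-\big(0,(t,0)\big)=o(t).
\end{equation}

\subsection{A contact form on the three-sphere}

From now on $(\lambda,J)$ is $L$-flat and $\alpha$ is a generator with
$\cA(\alpha)<L$. Primes will indicate objects on $S^3$.

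\begin{lemma}
\label{lem:embed}
There are a number $L'>\cA(\alpha)$, an $L'$-flat pair $(\lambda',J')$ and a
form $\nu'=*d\mu'$ on $S^3$, and an embedding into $S^3$ of a closed tubular
neighborhood $N$ of $\bigcup_i\alpha_i$, under which $(\lambda',J',\nu')$ pulls
back to $(\lambda,J,\nu)$.
\end{lemma}

\begin{proof}
Take a transverse link in the standard contact $S^3$ with one component for
each $\alpha_i$. By the neighborhood theorem for transverse knots
\cite[\S2.5]{g}, a closed tubular neighborhood $N$ of the orbits embeds onto a
neighborhood of this link so that $\lambda$ becomes a positive function times
the standard form. Extend this function to a positive function on $S^3$, and
let $\lambda'$ be the resulting contact form. For a generic extension, all
orbits not contained in $N$ are nondegenerate. Those contained in $N$ are
orbits of $\lambda$, so all orbits of action less than $L$ are nondegenerate.

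Choose $L'\in(\cA(\alpha),L)$ which is not the action of an orbit set of
$\lambda'$, and extend $J$. Deform the pair to the normal form near the
finitely many embedded orbits of action less than $L'$ other than the
$\alpha_i$, and shrink $N$ to avoid these deformations. Finally, $*\nu$ is
closed and $H^2(N;\R)=0$, so $*\nu$ has a primitive on $N$. Extend the
primitive to $S^3$ and let $\mu'$ be its coexact part.
\end{proof}

We regard $N$ as a subset of both manifolds, and $\alpha$ as a generator for
both contact forms.

\begin{lemma}
\label{lem:sphere}
On $S^3$ we have $I_{SW}(\fc'_\alpha)=I_{ECH}(\alpha)$ for large $r$.
\end{lemma}

\begin{proof}
For the empty generator, \eqref{eqn:real} holds on all of $S^3$. By
Lemma~\ref{lem:coercive}, the extended Hessian is then invertible along the
segment from $(0,(t,0))$ to $\fc'_\emptyset$. Lemma~\ref{lem:grading} gives
$I_{SW}(\fc'_\emptyset)=[\xi']=I_{ECH}(\emptyset)$. Since $H_1(S^3)=0$, we can
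now apply (T1) with $\beta=\emptyset$.
\end{proof}

\subsection{The spectral flow of a generator}

Choose smaller closed tubular neighborhoods $N_0\subset\op{int}N_1$ and
$N_1\subset\op{int}N$ of the orbits. Choose $\tau$ and $\cL$ as in
\S\ref{sec:echgrading}, with the tubes around $\cL$ inside $\op{int}N_0$.

We first represent $P_\tau(\cL)$ by a spinor. Over a tube, the framing gives an
orthonormal frame $(R,e_2,e_3)$, in which
\[
\rho(R)=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad
\rho(e_2)=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\rho(e_3)=\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\]
The plane field of a unit spinor $(x,y)$ thus has normal
$(|x|^2-|y|^2,\,2i\bar xy)$. For
\[
\varphi=(e^{i\theta}\sin h,\;-i\cos h)
\]
this is \eqref{eqn:normal}. Define $E$ by gluing the trivial bundles inside and
outside the tubes so that the section $e^{i\theta}$ inside matches the section
$1$ outside. Then $\varphi$ extends by $(1,0)$ to a unit spinor on $Y$ with
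$[\varphi]=P_\tau(\cL)$. Choose a connection $B$ on $E$ which is trivial
outside the tubes, and put $\fb=(B,t\varphi)$.

The first component of $\varphi$ vanishes positively along $\cL$. So, relative
to its trivialization outside $N_0$, the bundle $E$ has degree $m_i$ on a
meridian disk of $\alpha_i$. By (T2), the same holds for the bundle of
$\fc_\alpha$ relative to the real gauge. These degrees determine the relative
Chern class in $H^2(N_0,\partial N_0)$. We can therefore identify the two
bundles so that $\fc_\alpha$ is in the real gauge outside $N_0$. Then
\eqref{eqn:real} reads
\begin{equation}
\label{eqn:close}
\fc_\alpha-\fb=o(t)\quad\text{on }Y\setminus N_0.
\end{equation}

\begin{theorem}
\label{thm:sf}
If $r$ is large, then $\SF(\fb,\fc_\alpha)=n_\tau(\alpha,\cL)$.
\end{theorem}

\begin{proof}
The same construction on $S^3$ gives $E'$, $\varphi'$ and $\fb'$, which agree
with $E$, $\varphi$ and $\fb$ over $N$. Fix a function $\chi$ with values in
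$[0,1]$, equal to $1$ on $N_1$ and supported in $\op{int}N$. Put
$\fc'_\emptyset$ in the real gauge, so that outside $N_0$ it is a configuration
on $E'$. Define a configuration on $S^3$ by
\[
\tilde\fc=(\tilde A,\tilde\Psi)=\chi\,\fc_\alpha+(1-\chi)\,\fc'_\emptyset.
\]
By \eqref{eqn:real},
\begin{equation}
\label{eqn:closeprime}
\tilde\fc=\fc_\alpha\ \text{ on }N_1,\qquad
\tilde\fc-\fb'=o(t)\ \text{ on }S^3\setminus N_0.
\end{equation}
We show that $\tilde\fc$ has the same spectral flow as $\fc_\alpha$, correct it
to a solution, and identify that solution.

\medskip
{\em Step 1.} We claim that
\begin{equation}
\label{eqn:excision}
\|u\|\le Ct^k\|H_{\tilde\fc}u\|\ \text{ for all }u,\qquad\text{and}\qquad
\SF(\fb',\tilde\fc)=\SF(\fb,\fc_\alpha).
\end{equation}
For $s\in[0,1]$, consider the operators on $Y\sqcup S^3$ given by
\[
T_s=H_{\fb+s(\fc_\alpha-\fb)}\oplus H_{\fb'},\qquad
T'_s=H_\fb\oplus H_{\fb'+s(\tilde\fc-\fb')}.
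\]
Let $\vartheta=\pi\chi/2$, and define an isometry of $L^2$ by
\[
U(u,u')=(u\cos\vartheta-u'\sin\vartheta,\;u\sin\vartheta+u'\cos\vartheta).
\]
This makes sense because $\sin\vartheta$ is supported in $N$, where the two
manifolds and their bundles are identified.

Put $Z_s=U^{-1}T'_sU-T_s$, a bounded symmetric operator. Over $N_1$, the map
$U$ exchanges the two summands up to sign, so $Z_s$ vanishes there. Let $K$ be
the complement in $Y\sqcup S^3$ of the two copies of $\op{int}N_1$. Over $K$,
both $T_s$ and $T'_s$ differ from $H_\fb\oplus H_{\fb'}$ by $o(t)$, by
\eqref{eqn:close} and \eqref{eqn:closeprime}. The commutator of
$H_\fb\oplus H_{\fb'}$ with $U$ has order zero and is bounded by
$C|d\vartheta|$. Hence
\[
\|Z_sw\|\le o(t)\|w\|_K\quad\text{for all }w=(u,u').
\]

For $s\in\{0,1\}$ we also have $t\|w\|_K\le C\|T_sw\|$. For the summands
$H_\fb$ and $H_{\fb'}$ this follows from Lemma~\ref{lem:coercive}. For
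$H_{\fc_\alpha}$ it follows from (T3) and Lemma~\ref{lem:decay}(a), with
$W=Y\setminus N_0$ and $l=k$. So when $r$ is large,
\[
\|Z_sw\|\le\tfrac12\|T_sw\|\qquad(s=0,1).
\]
Thus, as $\kappa$ runs over $[0,1]$, the paths $s\mapsto T_s+\kappa Z_s$ keep
invertible endpoints. It follows that $T_s$ and $T'_s$ have equal spectral
flow, which is the second claim in \eqref{eqn:excision}. The first follows from
$\|T'_1Uw\|\ge\frac12\|T_1w\|$, together with (T3) and
Lemma~\ref{lem:coercive}.

\medskip
{\em Step 2.} We find a solution $\hat\fc$ near $\tilde\fc$ with
$\SF(\tilde\fc,\hat\fc)=0$.

The error $\cF(\tilde\fc)$ is supported in the compact subset
$K_1=\op{supp}\chi\setminus\op{int}N_1$ of $W=\op{int}N\setminus N_0$. On $W$,
the configurations $\fc_\alpha$ and $\fc'_\emptyset$ solve the same equations
and are both in the real gauge. By Lemma~\ref{lem:decay}(b), their difference
$v$ satisfies
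\begin{equation}
\label{eqn:neck}
\|v\|_{K_1}=O(t^{-l})\quad\text{for every }l.
\end{equation}
As $\cF$ is quadratic and vanishes at both configurations,
$|\cF(\tilde\fc)|\le C(|v|+|v|^2)\le Ct|v|$ on $K_1$. So
$\varepsilon:=\|\cF(\tilde\fc)\|$ is also $O(t^{-l})$ for every $l$.

By (T2) and the equations, $|\tilde\Psi|\le Ct$ and $|F_{\tilde A}|\le Ct^2$.
The Sobolev and Kato inequalities, the Weitzenb\"ock formula for
$\cD_{\tilde A}$, and \eqref{eqn:excision} now give
\begin{equation}
\label{eqn:L4}
\|u\|_{L^4}\le C(\|\nabla_{\tilde A}u\|+\|u\|)
\le C(\|H_{\tilde\fc}u\|+t\|u\|)\le\Lambda\|H_{\tilde\fc}u\|,
\end{equation}
where $\Lambda=Ct^{k+1}$. Note that $\varepsilon\Lambda^2\to0$.

We seek $u=(a,\phi,f)$ such that $\hat\fc=\tilde\fc+(a,\phi)$ satisfies
\begin{equation}
\label{eqn:extended}
\cF(\hat\fc)+G_{\hat\fc}f=0,\qquad G_{\tilde\fc}^*(a,\phi)=0.
\end{equation}
This system is $H_{\tilde\fc}u=-(\cF(\tilde\fc),0)-Q(u)$, where
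$Q(u)=(-q(\phi),\rho(a)\phi+f\phi,0)$ is pointwise quadratic and independent of
$r$. By \eqref{eqn:L4}, the map
\[
w\longmapsto-(\cF(\tilde\fc),0)-Q(H_{\tilde\fc}^{-1}w)
\]
has Lipschitz constant at most $C\varepsilon\Lambda^2$ on the closed ball of
radius $2\varepsilon$ in $L^2$. For large $r$ it is therefore a contraction of
this ball. Its fixed point gives a solution $u=H_{\tilde\fc}^{-1}w$ of
\eqref{eqn:extended}, smooth by elliptic regularity, with
$\|u\|_{L^4}\le2\varepsilon\Lambda$. The terms $\cF(\hat\fc)$ and
$G_{\hat\fc}f$ are $L^2$-orthogonal by \eqref{eqn:bianchi}, so
$\cF(\hat\fc)=0$.

If $\fc$ lies on the segment from $\tilde\fc$ to $\hat\fc$, then for all $z$,
\[
\|(H_\fc-H_{\tilde\fc})z\|\le C\|u\|_{L^4}\|z\|_{L^4}
\le C\varepsilon\Lambda^2\|H_{\tilde\fc}z\|.
\]
So $H_\fc$ is invertible along the segment, and $\SF(\tilde\fc,\hat\fc)=0$.

\medskip
{\em Step 3.} We identify $\hat\fc$. The curvature of $\tilde A$ is the
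combination of the curvatures of $\fc_\alpha$ and $\fc'_\emptyset$ with weights
$\chi$ and $1-\chi$, plus a term bounded by $|d\chi||v|$. By (T2),
\eqref{eqn:neck} and $\|a\|\to0$, the form $\frac{i}{2\pi}F_{\tilde A+a}$
converges to $\alpha$ as a current. In particular, the energy of $\hat\fc$
tends to $2\pi\cA(\alpha)<2\pi L'$. By (T1), $\hat\fc$ is gauge equivalent to
one of the finitely many $\fc'_\beta$. Distinct generators are distinct
currents, so (T2) forces $\beta=\alpha$ when $r$ is large.

Lemma~\ref{lem:grading}, Lemma~\ref{lem:sphere} and \eqref{eqn:iech}, all
applied on $S^3$, now give
\[
[\varphi']+\SF(\fb',\hat\fc)=I_{SW}(\fc'_\alpha)
=[\varphi']+n_\tau(\alpha,\cL).
\]
The integer $n_\tau(\alpha,\cL)$ is the same as on $Y$, because it is computed
in $N$. Since $\Z$ acts freely on homotopy classes of plane fields on $S^3$,
Steps 1 and 2 yield
\[
n_\tau(\alpha,\cL)=\SF(\fb',\hat\fc)=\SF(\fb',\tilde\fc)
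=\SF(\fb,\fc_\alpha).\qedhere
\]
\end{proof}

\subsection{Proof of main theorem}

Let $(\lambda,J)$ be $L$-flat. There are finitely many generators $\alpha$ of
action less than $L$. For large $r$, Lemma~\ref{lem:grading} and
Theorem~\ref{thm:sf} show that each of them satisfies
\[
I_{SW}(\fc_\alpha)=[\varphi]+\SF(\fb,\fc_\alpha)
=P_\tau(\cL)+n_\tau(\alpha,\cL)=I_{ECH}(\alpha).
\]

For a general nondegenerate $\lambda$, the deformation to an $L$-flat pair
moves the plane field representing $P_\tau(\cL)$ by a homotopy. It leaves
$n_\tau(\alpha,\cL)$ unchanged, because the orbits persist and remain
nondegenerate. Hence it preserves $I_{ECH}(\alpha)$. By the description of
$\mathcal{T}$ in \S\ref{sec:generators}, it follows that $\mathcal{T}$ maps
$ECH_j(Y,\lambda)$ into $\widehat{HM}^j(Y)$ for every $j$. As $\mathcal{T}$ is
an isomorphism between the direct sums over $j$, it is an isomorphism on each
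summand. This proves Theorem~\ref{thm:main}.\qed

\end{document}
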